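\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Ranking}{\textnormal{\textsc{Ranking}}}

\title{Ranking with Reservations for Online Bipartite Matching\\with Reusable Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online bipartite matching in which each resource has one unit and returns after every use, following a random duration with a resource-dependent distribution. The best known competitive ratios, due to Bei, Tang, and Wu, are $0.511966$ for unweighted resources, obtained by \Ranking{}, and $0.500034$ for weighted resources. We raise them to $0.54$ and $0.507$. Our algorithm keeps one random priority order, but lets a request pass over some resources in favor of others with lower priority. It decides when to do so by simulation, using samples of the durations.

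We also show that \Ranking{} does not retain its classical ratio $1-1/e$. Its ratio is below $0.568$ even when all durations equal one constant. It does retain $1-1/e$ when the durations have nonincreasing hazard rates, as geometric durations do. Whether some algorithm attains $1-1/e$ for all distributions remains open.
\end{abstract}

\section{Introduction}

A rented car, a cloud server, or a hospital bed serves one customer for a while and can then serve another. Whoever assigns such resources knows neither the future demand nor how long each assignment will last. Online bipartite matching with reusable resources models this situation. Requests arrive in an adversarial order, and each may be given to one available compatible resource. Using resource $v$ earns $c_v$ and occupies $v$ for a time drawn from a distribution $\mathcal D_v$. The benchmark sees all requests in advance, but learns a duration only after starting the use.

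When resources never return, the optimal ratio is $1-1/e$. It is attained by \Ranking{}, which serves requests according to one random priority order \cite{kvv,agkm}. With returns, greedy is $1/2$-competitive \cite{gong}, and $1-1/e$ is attainable for large inventories \cite{giu} or for a common deterministic duration \cite{cheng}. For unit inventories and general distributions, the only improvement on $1/2$ that we know of is by Bei, Tang, and Wu \cite{btw}. They prove that \Ranking{} is $0.511966$-competitive for unweighted resources, and deduce a weighted ratio of $0.500034$ given samples of the durations. Two questions follow.

\begin{quote}
\textbf{Question 1.} How far above $1/2$ can one go for general duration distributions?

\textbf{Question 2.} Is \Ranking{} in fact $(1-1/e)$-competitive for reusable resources?
\end{quote}

\subsection{Our Results}

Our main theorem improves both bounds of \cite{btw}.

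\begin{theorem}\label{thm:main}
For unit inventories and arbitrary resource-dependent i.i.d.\ durations, there is a randomized online algorithm with
\[
 \E[\ALG]\ge 0.54\,\E[\OPT]\quad\text{(unweighted)},\qquad
 \E[\ALG]\ge 0.507\,\E[\OPT]\quad\text{(weighted)}.
\]
It uses independent samples from the duration distributions to run polynomially many simulations per request.
\end{theorem}

Sampling access is also assumed in the weighted result of \cite{btw}, but not in their unweighted result. Our bounds are new even for heterogeneous deterministic durations.

The answer to Question 2 is no.

\begin{theorem}\label{thm:upper}
There is an unweighted instance, with the same deterministic duration for all resources, on which \Ranking{} has $\E[\ALG]<0.568\,\OPT$.
\end{theorem}

We do not reach $1-1/e$ in general. In two cases, however, we obtain the best possible ratio without any knowledge of the distributions.

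\begin{theorem}\label{thm:optimal}
Allow arbitrary weights.
\begin{enumerate}
\item[(a)] If every $\mathcal D_v$ has a nonincreasing hazard rate, then weighted \Ranking{} is $(1-1/e)$-competitive at unit inventory.
\item[(b)] If every resource has at least $k$ units, then a deterministic algorithm is $\bigl(1-(1+1/k)^{-k}\bigr)$-competitive for all duration distributions.
\end{enumerate}
\end{theorem}

Both cases contain nonreusable matching. Hence (a) is optimal \cite{kvv}, and (b) is optimal among deterministic algorithms \cite{kp}.

\subsection{Technical Overview}

\paragraph{Offers and prices.}
Following \cite{djk}, we split each reward into a credit for the resource and a price for the request. A comparison lemma from \cite{btw} lets us count the credit whenever a request reaches a resource in the priority order, even if that resource is busy. A competitive ratio then follows from one inequality per edge.

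The classical proof of that inequality needs a monotonicity property: adding a resource never lowers a price. Returns can destroy this property. If $v$ takes a request from $u$, then $u$ may take a later one and still be busy when it would otherwise have returned.

\paragraph{Reservations.}
We replace monotonicity by a weaker fact. If resources are revealed in priority order, the winner of a request appears at a stopping time. A stopping time cannot be strongly correlated with many independent ranks, so it can seriously hurt only a few neighbors. We protect these neighbors by \emph{reservations}, which make the request skip other resources until the protected one is reached.

Given any distribution over the neighbors, we construct reservations that satisfy the edge inequalities on average. The main step shows that the expected credit still to be skipped is enough to pay for stopping early. Multiplicative weights then turns the average guarantee into a guarantee for every edge.

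\subsection{Related Work}

\paragraph{Deterministic durations.}
For a common duration, Delong et al.\ \cite{delong} obtained $0.589$ by periodic reranking, Chowdhury \cite{chowdhury} improved its analysis to $0.5994$, and Cheng \cite{cheng} reached $1-1/e$ with a different algorithm. Theorem~\ref{thm:upper} shows that a single permanent order is worse than all of these.

\paragraph{Stochastic durations.}
For geometric durations, Baek and Wang \cite{bw} prove the ratio $(1+p)/2$ for greedy, where $p$ is the least return probability. Durations in $\{1,\infty\}$ amount to stochastic rewards with resource-dependent success probabilities, for which $1-1/e$ is due to Goyal and Udwani \cite{gu}. Theorem~\ref{thm:optimal}(a) extends their guarantee for that case.

The algorithm in part (b) is a version of the rank-based allocation of Goyal, Iyengar, and Udwani \cite{giu}, who proved it asymptotically optimal for special families of distributions. Chowdhury \cite{chowdhury} obtains the ratio in (b) for deterministic durations, and $1-(1+\kappa/k)^{-k}$ for random ones, where $\kappa\le1$ measures their regularity. See \cite{nu} for a survey.

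\paragraph{Tools.}
Our accounting is in the spirit of the LP-free certificates of \cite{gu,giu}. Calibrating an algorithm by simulating its own past is common in stochastic matching, for example in \cite{dssx}. The passage from averaged constraints to individual ones is the standard use of multiplicative weights \cite{ahk}.

\subsection{Organization}
Section~\ref{sec:model} sets up the accounting, and Section~\ref{sec:warm} applies it to prove Theorem~\ref{thm:optimal}. Sections~\ref{sec:stochastic} and~\ref{sec:weighted} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Two calculations are left to the appendices.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Instance and benchmark.}
We use the model of \cite{btw}. Resources form a finite set $V$ and have weights $c_v>0$, all equal to $1$ in the unweighted case. Request $t\in\{1,\dots,T\}$ reveals its set $V_t\subseteq V$ of neighbors. These sets are fixed in advance. A resource $v$ used at time $t$ returns at time $t+d$, where $d\sim\mathcal D_v$ takes values in $\{1,2,\dots\}\cup\{\infty\}$. All durations are independent.

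The benchmark is an optimal policy that knows the instance but commits to each use before seeing its duration. Let $o_{t,v}$ be the probability that it gives $t$ to $v$. Then
\[
 \sum_v o_{t,v}\le1,\qquad \E[\OPT]=\sum_{t,v}c_v\,o_{t,v}.
\]

\paragraph{Ranks and bids.}
Each resource draws an independent \emph{rank} $Z_v$, uniform on $(0,1)$, and \emph{bids}
\[
 X_v=c_v\bigl(1-e^{-Z_v}\bigr).
\]
Write $F_v(x)=\Prb[X_v<x]$. Weighted \Ranking{} \cite{agkm} gives each request to its available neighbor with the highest bid. With equal weights, this is ordinary \Ranking{}.

\paragraph{Priority executions.}
Fix a strict order on $V$ and a set of \emph{kept} edges. The corresponding \emph{priority execution} gives each request to the first available resource that has a kept edge to it. We call that resource the \emph{winner}. Request $t$ is \emph{offered} to $v$ if the edge $(v,t)$ is kept and no resource before $v$ wins $t$. The resource need not be available.

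Draw the successive durations of every resource in advance. Then $v$ simply scans its offers in chronological order and accepts whenever it is available. By induction along the order, the set of offers to $v$ depends only on the durations of earlier resources. This viewpoint and the next lemma are from \cite{btw}. We include the short proof.

\begin{lemma}[Bei, Tang, and Wu]\label{lem:scan}
If $v$ scans a fixed set $B$ of compatible requests, it accepts at least $\sum_{t\in B}o_{t,v}$ of them in expectation.
\end{lemma}
\begin{proof}
Let $\xi_1,\xi_2,\dots$ be the durations of the scan. Run the benchmark, giving duration $\xi_i$ to its $i$th use of $v$ inside $B$ and fresh samples to all other uses. Each sample is independent of the benchmark's history when it is drawn, so the benchmark has its usual law.

The scan starts no later than the benchmark's first use in $B$. If its $i$th acceptance is no later than the benchmark's $i$th use in $B$, then it is also free again no later. It therefore accepts again by the time of the benchmark's next use in $B$. By induction, it accepts at least as many requests of $B$.
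\end{proof}

Give each resource a \emph{credit} $R_v\in[0,c_v]$. The \emph{price} of request $t$ is $\pi_t=c_w-R_w$ if $w$ wins it, and $\pi_t=0$ if it has no winner. For $v\in V_t$, put
\begin{equation}\label{eq:Y}
 Y_{t,v}=\pi_t+R_v\,\1\{t\text{ is offered to }v\}.
\end{equation}

\begin{lemma}[Accounting]\label{lem:account}
Suppose that the order, the kept edges, and the credits are jointly independent of the durations. Then $\E[\ALG]\ge\sum_{t,v}o_{t,v}\,\E[Y_{t,v}]$.
\end{lemma}
\begin{proof}
If $v$ is used $n_v$ times, then $\ALG=\sum_t\pi_t+\sum_vR_vn_v$. Condition on everything except the durations of $v$. This fixes $R_v$ and the offers to $v$, so Lemma~\ref{lem:scan} gives
\[
 \E[R_vn_v]\ge\sum_to_{t,v}\,\E\bigl[R_v\1\{t\text{ is offered to }v\}\bigr].
\]
Finally, $\pi_t\ge\sum_vo_{t,v}\pi_t$.
\end{proof}

\section{Warm-Up: Two Cases with Optimal Ratios}\label{sec:warm}

In this section all edges are kept.

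\subsection{Nonincreasing Hazard Rates}

The hazard rate of $v$ is $h_v(a)=\Prb[d=a\mid d\ge a]$ for $d\sim\mathcal D_v$. When it is nonincreasing, a more recent use is at least as likely to end as an older one. This restores monotonicity, through a coupling of the kind used for renewal processes by Brown \cite{brown}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(a)]
Take $R_v=c_v-X_v$, so that the price is the winning bid. Fix $v$, and compare the full run with a run in which $v$ is deleted. Both use the same ranks and the same independent uniform variables $\xi_{u,t}$. In either run, an unfinished use of $u$ that began at time $s$ ends at time $t$ exactly when $\xi_{u,t}\le h_u(t-s)$.

We claim the following invariant. If $u\ne v$ is busy in the full run, then it is busy in the deleted run, with a use that began no later.

Returns preserve the invariant, because the older use has the smaller hazard rate. For assignments, suppose that $u$ wins a request in the full run. If $u$ is busy in the deleted run, its use there is older. If it is available there, it wins there too, since the deleted run's available resources are a subset of the full run's. This proves the claim.

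Hence $\pi_t\ge\pi_t^-$, where $\pi_t^-$ is the price in the deleted run. Resources that outbid $v$ behave identically in the two runs, so $t$ is offered to $v\in V_t$ whenever $X_v>\pi_t^-$. The bid $X_v$ is independent of $\pi_t^-$ and has density $1/(c_v-x)$ on $(0,(1-1/e)c_v)$. As in \cite{djk}, we get
\[
 \E[Y_{t,v}]\ge\E\Bigl[\pi_t^-+\bigl((1-1/e)c_v-\pi_t^-\bigr)^+\Bigr]\ge(1-1/e)c_v .
\]
Lemma~\ref{lem:account} completes the proof.
\end{proof}

\subsection{Larger Inventories}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(b)]
Treat each unit as a resource. If $v$ has $k_v$ units, put $\gamma=1+1/k_v$ and give its $j$th unit the credit $c_v\gamma^{j-1-k_v}$. Order all units by decreasing weight minus credit, breaking ties in a fixed way.

A request $t$ adjacent to $v$ is offered to the first $n$ units of $v$, for some $0\le n\le k_v$. If $n<k_v$, then the winner precedes unit $n+1$, so $\pi_t\ge c_v(1-\gamma^{n-k_v})$. This inequality is trivial for $n=k_v$. The average of \eqref{eq:Y} over the units of $v$ is therefore at least
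\[
 c_v\bigl(1-\gamma^{n-k_v}\bigr)+\frac{c_v}{k_v}\sum_{j=1}^n\gamma^{j-1-k_v}
 =c_v\bigl(1-\gamma^{-k_v}\bigr)\ge c_v\bigl(1-(1+1/k)^{-k}\bigr).
\]
Let the benchmark relabel the units of each resource uniformly at random. Then all units of $v$ are equally likely to receive $t$ from it, and Lemma~\ref{lem:account} gives the result.
\end{proof}

\section{Stochastic Durations}\label{sec:stochastic}

We return to unit inventories and arbitrary distributions. The first three subsections allow arbitrary weights. The last proves the unweighted bound.

\subsection{Reservations}

For each request $t$, the algorithm chooses a \emph{reservation} $\theta_{t,v}\ge0$ for every $v\in V_t$. A neighbor $u\in V_t$ is \emph{blocked} at $t$ if
\[
 X_v<X_u<\theta_{t,v}\qquad\text{for some }v\in V_t .
\]
This holds whether or not $v$ is available. The request goes to the highest bidder among its available unblocked neighbors, if there is one.

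Reservations will be independent of the actual ranks and durations. The algorithm is thus a priority execution to which Lemma~\ref{lem:account} applies. Blocking reveals nothing about a lower bid except that it is lower, and this gives the following property.

\begin{lemma}[Deferred ranks]\label{lem:deferred}
Fix all reservations, a request $t$, a neighbor $w$, and a set $S\subseteq V_t\setminus\{w\}$. Condition on $X_w=x$ and on the event that $w$ wins $t$ and $S=\{v\in V_t:X_v<x\}$. Then the ranks $Z_v$, $v\in S$, are independent, and $Z_v$ is uniform on $(0,F_v(x))$.
\end{lemma}
\begin{proof}
Fix all durations and all bids outside $S$, and let the bids in $S$ vary below $x$. A resource bidding at least $x$ keeps its place in the order and is blocked at the same requests. By induction along the order, it serves the same requests. So the event in the statement is the intersection of $\{X_v<x\text{ for all }v\in S\}$ with an event determined by the other variables.
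\end{proof}

\subsection{The Average Guarantee at One Request}

We use credits $R_v=c_vg(Z_v)$ for a function $g:(0,1]\to(0,1]$, and write $G(z)=\int_0^zg$. The two conditions below control the credit lost through blocking and the credit lost through an early winner.

\begin{definition}\label{def:cert}
Let $\ell>0$, and let $K$ be continuous and strictly increasing on $[0,1]$ with $K(0)=0$. The triple $(g,K,\ell)$ is a \emph{certificate} of value $\rho=G(1)-\ell$ if the following hold.
\begin{enumerate}
\item[(C1)] For all $u\ne v$ and $z\in[0,1]$,
\[
 \E\bigl[R_u\1\{X_v<X_u<c_v(1-e^{-z})\}\bigr]\le c_vK(z).
\]
\item[(C2)] Take any $w\in V$, $\zeta\in(0,1)$, and $S\subseteq V\setminus\{w\}$. Put $x=c_w(1-e^{-\zeta})$ and $z_v=F_v(x)$. Let the numbers $\mu_v\in(0,1)$, $v\in S$, have sum at most $1$ and satisfy
\begin{equation}\label{eq:size}
 \frac{\ell\mu_v}{1-\mu_v}\le K(z_v)\qquad\text{whenever }z_v<1 .
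\end{equation}
Then, with $\nu_v=\mu_v/z_v$ and $\nu=\sum_{v\in S}\nu_v$,
\begin{equation}\label{eq:C2}
 \sum_{v\in S}c_v\nu_v\Bigl(G(z_v)-\ell\,\frac{\nu-\nu_v}{1-\mu_v}\Bigr)\le c_w\bigl(1-g(\zeta)\bigr).
\end{equation}
\end{enumerate}
\end{definition}

Fix a certificate with $\rho>0$ and a request $t$ with $|V_t|\ge2$. For a probability distribution $\mu$ on $V_t$ with full support, define
\begin{equation}\label{eq:theta}
 z_v^*=\max\Bigl\{z\in[0,1]:K(z)\le\frac{\ell\mu_v}{1-\mu_v}\Bigr\},
 \qquad \theta_v(\mu)=c_v\bigl(1-e^{-z_v^*}\bigr).
\end{equation}
A neighbor with more probability thus receives a stronger reservation.

\begin{lemma}\label{lem:average}
Fix arbitrary reservations for the earlier requests, and use $\theta(\mu)$ at request $t$. Then
\[
 \sum_{v\in V_t}\mu_v\,\E[Y_{t,v}]\ge\rho\sum_{v\in V_t}\mu_vc_v .
\]
\end{lemma}
\begin{proof}
For distinct $u,v\in V_t$, define
\[
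 \Lambda_{vu}=\kappa_{vu}\,\mu_uR_u\,\1\{X_v<X_u<\theta_v\},
\]
where the constant $\kappa_{vu}$ is chosen so that
\[
 \E[\Lambda_{vu}]=\frac{\ell\,c_v\mu_v\mu_u}{1-\mu_v}.
\]
This is possible because $\theta_v>0$ and $g>0$. By (C1) and \eqref{eq:theta}, we have $\kappa_{vu}\ge1$. The sum $\Lambda$ of all these variables has mean $\ell\sum_v\mu_vc_v$.

Let $S$ be the set of neighbors that bid less than the winner, with $S=\varnothing$ if there is no winner. A neighbor $u\notin S$ is offered $t$ unless it is blocked. If $v$ blocks it, then $\mu_uR_u\le\Lambda_{vu}$. These pairs $(v,u)$ are distinct from the pairs inside $S$. Hence, on every realization,
\begin{equation}\label{eq:pathwise}
 \sum_v\mu_vY_{t,v}\ge\sum_v\mu_vR_v-\Lambda
 +\Bigl[\pi_t-\sum_{v\in S}\mu_vR_v+\sum_{\substack{u,v\in S\\u\ne v}}\Lambda_{vu}\Bigr].
\end{equation}
The terms outside the bracket have mean $(G(1)-\ell)\sum_v\mu_vc_v$. It remains to show that the bracket has nonnegative mean.

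The bracket is zero when there is no winner. Otherwise, condition on the winner $w$, its rank $\zeta$, and $S$, and use the notation of (C2). Since $w$ is not blocked, every $v\in S$ has $\theta_v\le x$, and so $z_v^*\le z_v$. If $z_v<1$, then $z_v^*<1$, which forces $K(z_v^*)=\ell\mu_v/(1-\mu_v)$. Thus \eqref{eq:size} holds.

By Lemma~\ref{lem:deferred}, the conditional mean of $\mu_vR_v$ is $c_v\nu_vG(z_v)$. For $u,v\in S$, the variable $\Lambda_{vu}$ vanishes unless both bids are below $\theta_v\le x$. Its conditional mean is therefore
\[
 \frac{\E[\Lambda_{vu}]}{z_uz_v}=\frac{\ell\,c_v\nu_v\nu_u}{1-\mu_v}.
\]
Since $\pi_t=c_w(1-g(\zeta))$, the conditional mean of the bracket is the right side of \eqref{eq:C2} minus its left side. This is nonnegative by (C2).
\end{proof}

\subsection{Choosing the Reservations Online}

We use the standard guarantee for exponential weights \cite[Theorem~2.2]{cbl}. Over $m$ rounds with $n\ge2$ experts and losses in an interval of length $b$, it plays distributions with full support, and its total loss exceeds that of any expert by at most $b\sqrt{m\ln n}$.

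Fix $\varepsilon>0$. If $|V_t|\le1$, the algorithm uses zero reservations at $t$. Otherwise it sets $m=\lceil36t^4\varepsilon^{-2}\ln|V_t|\rceil$ and runs exponential weights with one expert for each neighbor. Round $j=1,\dots,m$ is as follows.
\begin{enumerate}
\item Let $\mu^j$ be the current distribution on $V_t$.
\item Simulate requests $1,\dots,t$ with fresh ranks and durations. Use the reservations already chosen for the earlier requests, and use $\theta(\mu^j)$ for request $t$.
\item Give expert $v$ the loss $Y_{t,v}-\rho c_v$ observed in this simulation.
\end{enumerate}
The algorithm then picks $j$ uniformly at random and uses $\theta(\mu^j)$ for the real request. This choice never consults the real ranks or durations.

\begin{proposition}\label{prop:online}
A certificate of value $\rho>0$ makes this algorithm $(\rho-\varepsilon)$-competitive.
\end{proposition}
\begin{proof}
Let $c_t^*=\max_{v\in V_t}c_v$, with $c_t^*=0$ if $V_t$ is empty. We claim that every $v\in V_t$ satisfies
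\begin{equation}\label{eq:edge}
 \E[Y_{t,v}]\ge\rho c_v-\frac{\varepsilon c_t^*}{2t^2}.
\end{equation}
A sole neighbor is always offered the request, so in that case $\E[Y_{t,v}]\ge G(1)c_v$.

Otherwise, condition on the earlier reservations. The losses lie in $[-c_t^*,2c_t^*]$, so the regret per round is at most $\varepsilon c_t^*/(2t^2)$. By Lemma~\ref{lem:average}, the loss of $\mu^j$ has nonnegative expectation in every round. Hence each expert's average loss has expectation at least $-\varepsilon c_t^*/(2t^2)$. The real run is an independent copy of a simulation, with $j$ uniform, so this expectation equals $\E[Y_{t,v}]-\rho c_v$. This proves \eqref{eq:edge}.

Now $c_t^*\le\E[\OPT]$, because the benchmark could serve request $t$ alone. Lemma~\ref{lem:account} and $\sum_t1/(2t^2)<1$ finish the proof.
\end{proof}

\subsection{A Certificate for Unweighted Resources}

For $p\ge0$, let
\[
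 \omega(p)=\min\Bigl\{1,\frac{p}{\sqrt{2p+4}}\Bigr\},\qquad D(p)=2\omega(p)-\omega(p)^2 .
\]
Both functions are concave and nondecreasing, and $D(0)=0$, $D'(0)=1$. In particular, $D$ is $1$-Lipschitz and $D(p)\le p$. For equal weights, condition (C2) will reduce to the following inequality.

\begin{lemma}\label{lem:sizes}
Let $p>0$. If the numbers $0<\mu_v\le p/(p+2)$ have sum $m\le1$, then
\[
 p(1-m)+\sum_v\mu_v\frac{m-\mu_v}{1-\mu_v}\ge D(p).
\]
\end{lemma}
\begin{proof}
Put $A=p/(p+2)$ and $r=(m-A)^+$. We first show that the left side is at least
\begin{equation}\label{eq:two}
 p(1-A-r)+\frac{pr}2+\frac{Ar}{1-r}.
\end{equation}
This is clear if $m\le A$. If $m>A$, the vector $(\mu_v)$ is majorized by $(A,r,0,\dots,0)$. The function
\[
 \varphi(\mu)=\mu\,\frac{m-\mu}{1-\mu}=\mu-(1-m)\frac{\mu}{1-\mu}
\]
is concave and vanishes at $0$. Hence $\sum_v\varphi(\mu_v)\ge\varphi(A)+\varphi(r)$, which gives \eqref{eq:two}.

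Set $y=(1-r)/A\ge1$ and $\omega=\omega(p)$. Since $p/2-A=pA/2=p^2/(2p+4)\ge\omega^2$, expression \eqref{eq:two} equals
\[
 \frac{pA}2(y-1)+\frac1y\ \ge\ \omega^2(y-1)+\frac1y\ \ge\ 2\omega-\omega^2 .\qedhere
\]
\end{proof}

We choose $g$ so that this inequality is exactly what is needed. Appendix~\ref{app:ode} proves the next lemma.

\begin{lemma}\label{lem:ode}
There is a continuous, strictly increasing function $p$ on $[0,12]$, with $p(0)=0$, such that
\[
 2s\,p'(s)=s+D(p(s))\qquad(0<s\le12).
\]
The ratio $p(s)/s$ is nonincreasing and at most $1$, and $p(12)>7.488$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, unweighted case]
Write $s=12z^2$ and $p=p(s)$, and set
\[
 \ell=\frac1{12},\qquad G(z)=\frac{p}{12z},\qquad K(z)=\frac{zG(z)}2=\frac p{24}.
\]
The differential equation gives
\[
 g(z)=G'(z)=1-\frac{p-D(p)}s,
\]
which lies in $(0,1]$ because $0<D(p)\le p\le s$.

The ratio $G(z)/z=p/s$ is nonincreasing, so $\int_0^zG\ge zG(z)/2$. The left side of (C1) is therefore
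\[
 \int_0^zy\,g(y)\,dy=zG(z)-\int_0^zG\le K(z).
\]

In (C2), every $z_v$ equals $\zeta$. Let $s=12\zeta^2$ and $m=\sum_{v\in S}\mu_v$. Condition \eqref{eq:size} says that $\mu_v\le p/(p+2)$. After multiplication by $s$, inequality \eqref{eq:C2} becomes
\[
 pm-\sum_{v\in S}\mu_v\frac{m-\mu_v}{1-\mu_v}\le p-D(p),
\]
which is Lemma~\ref{lem:sizes}.

The certificate has value $(p(12)-1)/12>0.5406$. Apply Proposition~\ref{prop:online} with $\varepsilon=10^{-4}$.
\end{proof}

\section{Weighted Resources}\label{sec:weighted}

The same algorithm handles weights directly. The difference is that one bid now corresponds to different ranks for different resources. We use the classical split, under which the price is the winning bid:
\[
 g(z)=e^{-z},\qquad G(z)=1-e^{-z},\qquad K(z)=\int_0^zy\,e^{-y}\,dy,\qquad \ell=\frac18 .
\]
The verification needs one scalar inequality, proved in Appendix~\ref{app:scalar}.

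\begin{lemma}\label{lem:scalar}
For $y,z\in(0,1]$ and $\eta=(3/4-y)^+$,
\[
 G(z)\bigl(y(1-y)+\eta(y-z)\bigr)+\frac{K(z)}z\,(y-z)^+\le\frac18 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, weighted case]
We have $R_u=c_u-X_u$, and $X_u$ has density $1/(c_u-x)$ on its support. So the left side of (C1) is at most
\[
 \int_0^{c_vG(z)}F_v(x)\,dx=c_vK(z).
\]

Now consider (C2). Its right side is $x$. For each $v\in S$ we have $c_vG(z_v)\le x$, with equality if $z_v<1$. The left side is
\[
 \sum_{v\in S}\nu_v\,c_vG(z_v)(1-f_v),\qquad
 f_v=\frac{\nu-\nu_v}{8G(z_v)(1-\mu_v)}\ge0 .
\]
If $\nu\le1$, this is at most $x$. Assume $\nu>1$, and put $y=1/\nu$ and $\eta=(3/4-y)^+$. Then
\[
 yG(z_v)f_v=\frac18-\frac{\mu_v}{8(1-\mu_v)}\cdot\frac{y-z_v}{z_v}
 \ge\frac18-\frac{K(z_v)}{z_v}(y-z_v)^+ .
\]
The inequality is immediate if $z_v\ge y$, and follows from \eqref{eq:size} if $z_v<y$. By Lemma~\ref{lem:scalar}, we get $yf_v\ge y(1-y)+\eta(y-z_v)$, that is,
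\[
 1-f_v\le y+\frac\eta y(z_v-y).
\]
The right side is positive when $z_v=1$. For every $v\in S$, we therefore have
\[
 c_vG(z_v)(1-f_v)\le x\Bigl(y+\frac\eta y(z_v-y)\Bigr).
\]
Multiply by $\nu_v$ and sum. Since $\nu y=1$ and $\sum_v\nu_vz_v=\sum_v\mu_v\le1$, the total is at most $x$. This proves (C2).

The certificate has value $7/8-1/e>0.5071$. Apply Proposition~\ref{prop:online} with $\varepsilon=10^{-4}$.
\end{proof}

\section{An Upper Bound for Ranking}\label{sec:upper}

We prove Theorem~\ref{thm:upper}. The idea is that the time at which a resource returns can store information about the priority order. Some resources first find competitors of lower priority, and then take those competitors' requests in every later round.

\paragraph{Resources.}
Let $L$ be a multiple of $6$, and let $J=5L/6$. Set $a_{J+1}=0$, and for $1\le j\le J$ define
\[
 \sigma_j=\frac1{L-j+1},\qquad a_j=\frac{a_{j+1}+\sigma_j}{1-1/L}.
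\]
Take a large $n$ for which the following sizes are integers. There is a set $H$ of $n$ resources. \emph{Class $j$} consists of a set $P_j$ of $\sigma_jn$ resources and a set $Q_j$ of $a_jn/L$ resources. Classes $j,\dots,J$ then contain $a_jn$ resources in total, and $|V|=(1+a_1)n$.

\paragraph{Requests.}
Every duration equals $|V|$. A \emph{round} has $|V|$ time slots, one labeled by each resource, in the order $Q_1,\dots,Q_J,P_1,\dots,P_J,H$. In a \emph{regular} round, the edges are as follows.
\begin{itemize}
\item A slot of $Q_j$ is adjacent to all resources in classes $j,\dots,J$.
\item The slot of $v\in P_j$ is adjacent to $v$ and to all of $H$.
\item The slot of $h\in H$ is adjacent only to $h$.
\end{itemize}
The instance starts with two preliminary rounds. The first omits all edges of the $Q_j$ slots. The second keeps only the edges to $H$. These are followed by $N$ regular rounds. Serving each regular slot with its label shows that $\OPT\ge N|V|$.

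\begin{lemma}\label{lem:repeat}
Under \Ranking{}, each $h\in H$ serves the same slot in all rounds. All regular rounds have the same matching.
\end{lemma}
\begin{proof}
In the first round, $h$ serves its own slot or an earlier one. Say that $h$ \emph{holds} the slot it serves. If this is the slot of $v\in P_j$, then $h$ has higher priority than $v$, since $v$ was available. Inductively, $h$ returns exactly at that slot in the next round. No other member of $H$ is available then, so $h$ wins again.

No resource outside $H$ is used in the second round, so all of them are available when the regular rounds begin. Consider a slot in a later regular round. Inductively, the available resources outside $H$ are those unmatched in the first regular round, together with that round's winner of the slot if it lies outside $H$. All of them were available at this slot in the first regular round. Hence the outcome repeats.
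\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Within the first preliminary round, process resources in priority order, each taking its earliest free adjacent slot. This gives the matching of \Ranking{}. The same holds in the first regular round for the resources outside $H$, once the held slots are removed.

Split the rank interval into $L$ equal \emph{stages}, numbered from the highest priority down. With $L$ fixed and $n\to\infty$, each stage contains a $1/L$ fraction of each of $H$, $P_j$, and $Q_j$, up to an expected error $o(n)$.

Consider the first preliminary round. At the start of stage $j$, a free slot of $P_j$ must be labeled by an unprocessed resource. There are therefore at most
\[
 \sigma_jn\,\frac{L-j+1}L+o(n)=\frac nL+o(n)
\]
such slots. The stage processes $n/L+o(n)$ members of $H$, each of which takes a slot of $P_1,\dots,P_j$ if one is free. By induction, only $o(n)$ of these slots are free after stage $j$. Thus all but $o(n)$ of the members of $P_j$ in later stages have their own slots held by $H$.

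Now consider the first regular round. Stage $j$ processes $a_jn/L+o(n)=|Q_j|+o(n)$ resources from classes $j,\dots,J$. Each takes a slot of $Q_1,\dots,Q_j$ if one is free. Again, only $o(n)$ of these slots are free after stage $j$.

It follows that only $o(n)$ resources of class $j$ from stages after $j$ are matched in a regular round. The expected number of matched resources outside $H$ is at most
\[
 \sum_{j=1}^J\frac jL\bigl(|P_j|+|Q_j|\bigr)+o(n)=\sum_{j=1}^J\frac{a_jn}L+o(n)=\sum_{j=1}^J|Q_j|+o(n).
\]
So each regular round leaves at least $n\sum_j\sigma_j-o(n)$ resources unmatched in expectation. The preliminary rounds contribute at most $2|V|$ matches. As $N,n\to\infty$, the ratio is at most $1-\sum_j\sigma_j/(1+a_1)+o(1)$.

Finally, let $L\to\infty$. Then $\sum_j\sigma_j\to\ln6$, and
\[
 a_1=\sum_{j=1}^J\sigma_j\Bigl(1-\frac1L\Bigr)^{-j}\longrightarrow
 e\int_{1/6}^1\frac{e^{-u}}u\,du<3.145,
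\]
where we used $e^{-u}\le1-u+u^2/2-u^3/6+u^4/24$. Since $1-(\ln6)/4.145<0.568$, the theorem follows.
\end{proof}

\section{Discussion}

The monotonicity behind the classical analysis of \Ranking{} holds for nonincreasing hazard rates. For deterministic durations it fails, and the ratio $1-1/e$ fails with it. Reservations recover part of the loss for every distribution, using only the fact that the winner is found at a stopping time.

The main open question is whether some algorithm attains $1-1/e$ at unit inventory for all duration distributions. We have neither proved nor disproved this. The unweighted ratio of \Ranking{} itself lies between $0.511966$ and $0.568$, so our results do not show that reservations are necessary for reaching $0.54$. It is also open whether our guarantees are possible without samples.

\appendix

\section{Checking the Unweighted Constant}\label{app:ode}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
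\emph{Existence.}
Consider the continuous nondecreasing functions $p$ on $[0,12]$ for which $p(s)/s$ is nonincreasing with values in $[0,1]$. They form a complete space under the distance $\sup_s|p(s)-q(s)|/s$. Define
\[
 (\mathcal Tp)(s)=\frac s2+\int_0^s\frac{D(p(r))}{2r}\,dr .
\]
By concavity of $D$, the ratio $D(p(r))/r$ is nonincreasing and at most $1$, so $\mathcal T$ preserves the space. Since $D$ is $1$-Lipschitz, $\mathcal T$ contracts distances by a factor $1/2$. Its fixed point $p$ solves the differential equation and is strictly increasing.

\smallskip\noindent\emph{The initial range.}
Define $q(s)$ on $[0,2.432]$ parametrically by
\[
 q=2(n^2-1),\qquad s=\frac{1+2n}3\,q,\qquad 1\le n\le\frac75 .
\]
Here $\omega(q)=n-1/n$ and $dq/ds=3n/(3n^2+n-1)$. Expanding gives
\[
 s+D(q)-2s\frac{dq}{ds}
 =\frac{(n^2-1)(n-1)^2(12n^3+n^2-9n-3)}{3n^2(3n^2+n-1)}\ge0 .
\]
Thus $q\le\mathcal Tq$. As $D$ is nondecreasing and $1$-Lipschitz, the finite number $\Delta=\sup_s(q(s)-p(s))^+/s$ satisfies $\Delta\le\Delta/2$. Hence $p\ge q$, and $n=7/5$ gives $p(2.432)\ge1.92$.

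\smallskip\noindent\emph{The remaining range.}
Let $\Phi(s)=p(s)-s/2-\frac12\ln s$. Then $\Phi(2.432)>0.2596$, and
\[
 \Phi'(s)=-\frac{1-D(p)}{2s}=-\frac{(1-\omega(p))^2}{s+D(p)}\,p'(s).
\]
For $s\ge2.432$, we have $s+D(p)\ge2.432+D(1.92)>3.33$. The convex function $1-\omega$ equals $11/35$ at $1.92$ and vanishes from $1+\sqrt5$ on. Bounding it by its chord gives
\[
 \Phi(2.432)-\Phi(12)\le\frac1{3.33}\Bigl(\frac{11}{35}\Bigr)^2\,\frac{1+\sqrt5-1.92}3<0.0131 .
\]
Therefore $p(12)>6+\frac12\ln12+0.2465>7.488$.
\end{proof}

\section{Checking the Weighted Constant}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The alternating series for $1/(e^z-1)$ gives, for $0<z\le1$,
\[
 \frac{K(z)}{zG(z)}=\frac1z-\frac1{e^z-1}\le\frac12-\frac z{12}+\frac{z^3}{720}\le\frac12-\frac z{13}.
\]
It suffices to prove $G(z)B\le1/8$, where
\[
 B=y(1-y)+(\eta+\kappa)(y-z),\qquad
 \kappa=\begin{cases}0,&y\le z,\\ \frac12-\frac z{13},&y>z.\end{cases}
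\]
When $\eta=3/4-y$, maximizing the quadratic in $y$ yields
\begin{equation}\label{eq:B}
 8B\le\Bigl(\frac74+\kappa+z\Bigr)^2-(6+8\kappa)z .
\end{equation}

\smallskip\noindent\emph{The case $y\le z$.}
If $y\ge3/4$, then $B\le3/16$ and $G(z)<2/3$, as required. Otherwise, \eqref{eq:B} gives
\[
 8G(z)B\le G(z)\Bigl(\bigl(\tfrac54-z\bigr)^2+\tfrac32\Bigr).
\]
The right side is increasing on $[0,1]$, because
\[
 2\bigl(\tfrac54-z\bigr)(e^z-1)\le2(e-1)\,z\bigl(\tfrac54-z\bigr)<\tfrac32 .
\]
At $z=1$ it equals $\frac{25}{16}(1-1/e)<1$.

\smallskip\noindent\emph{The case $y>z$.}
The tangent to $G$ at $\ln(8/5)>0.47$ gives $G(z)\le\frac58(z+0.13)$. If $y\ge3/4$, then $B\le y(1-y)+(y-z)/2\le9/16-z/2$, and so
\[
 8G(z)B\le\tfrac52(z+0.13)(1.125-z)\le\tfrac52(0.6275)^2<1 .
\]
Otherwise, \eqref{eq:B} gives
\[
 8B\le\frac{81}{16}-\frac{76}{13}z+\frac{248}{169}z^2\le5.07-5.84z+1.47z^2,
\]
and the last expression is positive on $[0,1]$. The cubic $\psi(z)=(z+0.13)(5.07-5.84z+1.47z^2)$ is concave on $[0,1]$, with $\psi(0.466)<1.591$ and $|\psi'(0.466)|<0.004$. Hence $\psi<1.6$ on $[0,1]$, and $8G(z)B\le\frac58\psi(z)<1$.
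\end{proof}

\end{document}
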